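\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\CP{\mathbb{C}\mathbf{P}}\def\RP{\mathbb{R}\mathbf{P}}\def\FP{\mathbb{F}\mathbf{P}}
\def\cB{\mathcal{B}}\def\cN{\mathcal{N}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}
\def\dd{\mathbf{d}}\def\ww{\mathbf{w}}\def\cc{\mathbf{c}}
\newcommand{\ppart}[1]{\left|#1\right|_{+}}

\title[Projective Coordinates via Local Lifts]{Multiscale Projective Coordinates via Local Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perea attached explicit maps into real and complex projective space to the
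cohomology classes of a sparse \v{C}ech filtration. He showed that these maps
are compatible across scales and that, under connectivity hypotheses, their
homotopy types determine the classes. We give a short, elementary proof. It
uses one lemma on local lifts of maps to projective space, the convexity of the
choices in the construction, and a collapse of the sparse complex. Sheaf
cohomology, the classification theorem for vector bundles and paracompactness
are not needed. We also supply a continuity condition missing from the original
classifying map formula, and repair a step in the multiscale argument.
\end{abstract}

\maketitle

\section{Introduction}

A persistent cohomology class becomes much easier to interpret once it has been
turned into a function on the data. De Silva, Morozov and Vejdemo-Johansson
\cite{dSMV} did this for integral classes of degree one, and obtained maps to
the circle. Perea \cite{Perea} treated degree one with $\Z/2$ coefficients and
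degree two with $\Z$ coefficients, where the targets are $\RP^\infty$ and
$\CP^\infty$. His main result comes in three layers: a formula for classifying
maps \cite[Theorem 3.2, Corollary 3.4]{Perea}; a natural and injective passage
from the cohomology of a nerve to homotopy classes of maps
\cite[Theorem 4.11]{Perea}; and the multiscale version for sparse filtrations
\cite[Theorem 7.4, Proposition 7.6]{Perea}. The goal of this paper is a simple
proof of all three.

Most of the original argument concerns the second layer. In the complex case
it studies, arrow by arrow, a composition
\begin{multline*}
H^2(\cN(\cU);\Z)\to \check H^2(\cU;\underline{\Z})\to
\check H^1(\cU;\mathfrak{Im}(\exp))\\
\to\check H^1(\cU;\mathcal{C}_\C^\times)\to
\mathsf{Vect}^1_\C(B)\to[B,\CP^\infty].
\end{multline*}
This requires a long exact sequence for presheaves, the acyclicity of a fine
sheaf and the classification of vector bundles. Harmonic representatives are
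then handled by a separate lemma, and the third layer by a space of cones.

Later work widens the range of targets with similar tools. Sparse circular
coordinates \cite{PereaCircular} and lens coordinates \cite{PolancoPerea} are
built on the classification of principal bundles. Scoccola and Perea
\cite{ScoccolaPerea} construct classifying maps for approximate orthogonal
cocycles, compatibly with refinements. Xiao and Perea \cite{XiaoPerea} reach
every $K(G,n)$ through soft sheaves, connecting homomorphisms and iterated bar
constructions. We are not aware of a shorter proof of the results of
\cite{Perea} in this literature.

\subsection{Approach}
Before passing to homogeneous coordinates, Perea's formula gives a nonzero
vector $v_j(b)$ for each set $U_j$ of the cover that contains $b$. We work with
these \emph{local lifts}, and form none of the four intermediate objects above.
There are three steps.
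\begin{enumerate}
\item Two maps are homotopic exactly when their lifts can be rescaled to have
the same ratios $v_j/v_k$. Taking signs or logarithms of the scaling factors
proves injectivity.
\item For an integer $2$-cocycle $\eta$, the real solutions of $\delta g=\eta$
form a convex set, and the formula turns segments in this set into homotopies.
This settles the dependence on all choices, harmonic smoothing included, and
also naturality.
\item The sparse \v{C}ech complex collapses onto the nerve of the balls that
have not been removed. The multiscale theorem is then a corollary of the one
for a single cover.
\end{enumerate}
Only two results of algebraic topology are quoted: the existence of logarithms
on simply connected spaces, and the homotopy invariance of simplicial
cohomology.

The ingredients have precedents. Step (1) is the line bundle case of the
classical homotopy classification \cite[\S5]{MilnorStasheff}, which Vaserstein
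\cite{Vaserstein} extended to arbitrary base spaces. We prove it directly, with
the usual linear homotopy and a stepwise transport in the manner of Hurewicz
and Steenrod \cite{HurewiczSteenrod}. Taking logarithms is the standard cochain
description of the first Chern class, and solving $\delta g=\eta$ with a
partition of unity is standard too \cite[\S\S6, 8]{BottTu}; both occur in
\cite{Perea}. Step (3) is a strong collapse in the sense of Barmak and Minian
\cite{BarmakMinian}. It rests on the covering lemma of Cavanna, Jahanseir and
Sheehy \cite{CJS}, who also remove vertices by edge contractions; see
\cite{BlaserBrun} for sparse nerves in general metric spaces. Our contribution
is the short route through these ingredients, together with the corrections in
Remarks \ref{rem:discontinuous} and \ref{rem:cones}.

\subsection{Organization}
Subsection \ref{subsec:motivation} shows the method on an example and states
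the result. Section \ref{sec:prelim} fixes notation. Sections \ref{sec:maps},
\ref{sec:simplicial} and \ref{sec:sparse} prove the three layers in turn, and
Section \ref{sec:discussion} comments on the hypotheses.

\subsection{Motivation and road map}\label{subsec:motivation}
As in \cite[Section 3]{Perea}, cover the circle by three arcs, and take the
$\Z/2$-cocycle supported on the edge $\{0,2\}$. The resulting map
$f:S^1\to\RP^2$ has unit lifts on the arcs, and on the overlaps
\[
v_0=v_1,\qquad v_1=v_2,\qquad v_2=-v_0 .
\]
Suppose $f$ could be deformed to a constant. Dragging the lifts along would
preserve these equations. But a unit lift of a constant map over an arc is
constant, so the equations would force $v_0=-v_0$. Thus the cohomology class
can be read from the lifts. The same reasoning gives the general result
(Theorems \ref{thm:formula}, \ref{thm:cover} and \ref{thm:sparse}).

\medskip
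\noindent\textbf{Theorem.} \emph{Let $\cU$ be a finite open cover of a
topological space $B$, with a dominated partition of unity $\{\varphi_r\}$, and
let $\F$ be $\R$ or $\C$. For $\F^\times$-valued transition functions $\omega$,
the map
\[
f_\omega(b)=\Big[\omega_{0j}(b)\sqrt{\varphi_0(b)}:\cdots:
\omega_{nj}(b)\sqrt{\varphi_n(b)}\Big],\qquad b\in U_j,
\]
is well-defined. It classifies the line bundle of $\omega$ whenever it is
continuous, which is the case if $\omega$ is bounded. The formula induces
natural functions
\[
H^1(\cN(\cU);\Z/2)\to[B,\RP^\infty],\qquad
H^2(\cN(\cU);\Z)\to[B,\CP^\infty].
\]
The first is injective if the $U_r$ are connected. The second is injective if
the $U_r$ are simply connected and locally path-connected, and their nonempty
pairwise intersections are connected. For the sparse cover of a finite subset
of any metric space, the same holds with the sparse \v{C}ech complex in place
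of the nerve, compatibly across scales.}

\medskip
The continuity proviso is absent from \cite{Perea}, but the statement is false
without it (Remark \ref{rem:discontinuous}). It holds automatically for all
transition functions that come from cohomology classes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $I=[0,1]$, $\ppart{x}=\max\{x,0\}$ and $e(z)=\exp(2\pi i z)$. The
space $\FP^\infty=\bigcup_m\FP^m$ has the weak topology, and maps to projective
spaces are called homotopic if they are homotopic in $\FP^\infty$.

\subsection*{Covers and Weights}
Let $\cU=\{U_0,\dots,U_n\}$ be an open cover of a topological space $B$, and
write $U_{rs}=U_r\cap U_s$, and similarly for more indices. \emph{Weights} for
$\cU$ are continuous functions $\psi_r:B\to[0,\infty)$, with no common zero,
such that $\psi_r$ vanishes outside $U_r$. Weights that add up to $1$ form a
\emph{dominated partition of unity}.

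\subsection*{Cochains}
The nerve $\cN(\cU)$ has a simplex $\{r_0,\dots,r_k\}$ whenever
$U_{r_0\cdots r_k}\ne\emptyset$. A simplicial cochain is given by its values on
increasing tuples, and we extend it to all tuples spanning a simplex by
alternation, with value $0$ if an index is repeated. We use the coboundary
formulas
\begin{gather*}
(\delta a)_{rs}=a_s-a_r,\qquad (\delta g)_{rst}=g_{st}-g_{rt}+g_{rs},\\
(\delta\theta)_{rst\ell}=\theta_{st\ell}-\theta_{rt\ell}
+\theta_{rs\ell}-\theta_{rst}
\end{gather*}
both for cochains and for families of functions $a_r$ on $U_r$, $g_{rs}$ on
$U_{rs}$. In either case $\delta\delta=0$.

\subsection*{Line Bundles}
\emph{Transition functions} on $\cU$ are continuous maps
$\omega_{rs}:U_{rs}\to\F^\times$ with $\omega_{rs}\omega_{st}=\omega_{rt}$ on
$U_{rst}$; in particular $\omega_{rr}=1$. Their line bundle $\zeta_\omega$ is
the quotient of $\bigcup_j U_j\times\{j\}\times\F$ by
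$(b,j,z)\sim(b,k,\omega_{kj}(b)z)$. A continuous map $f:B\to\FP^m$
\emph{classifies} $\zeta_\omega$ if $\zeta_\omega$ is isomorphic to the
pullback $f^*\gamma=\{(b,y):y\in f(b)\}$ of the tautological bundle.

\section{Classifying Maps from Local Lifts}\label{sec:maps}

\begin{definition}
A map $f:B\to\FP^m$ \emph{carries} the transition functions $\omega$ if there
are continuous maps $v_j:U_j\to\F^{m+1}\smallsetminus\{0\}$, called
\emph{lifts}, such that
\begin{equation}\label{eq:lifts}
f=[v_j]\ \text{ on } U_j,\qquad v_j=\omega_{kj}\,v_k\ \text{ on } U_{kj}.
\end{equation}
\end{definition}

Such a map is continuous, and it classifies $\zeta_\omega$. Indeed,
$(b,j,z)\mapsto(b,z\,v_j(b))$ respects $\sim$ by \eqref{eq:lifts}, and so
defines a bundle map $\zeta_\omega\to f^*\gamma$. Over $U_j$ it has the
continuous inverse
$(b,y)\mapsto\big(b,j,\langle y,v_j(b)\rangle/\|v_j(b)\|^2\big)$.

\subsection*{The formula}
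\begin{theorem}\label{thm:formula}
Given transition functions $\omega$ and weights $\psi$ for $\cU$, the rule
\begin{equation}\label{eq:formula}
f_\omega(b)=\big[\omega_{0j}(b)\psi_0(b):\cdots:\omega_{nj}(b)\psi_n(b)\big],
\qquad b\in U_j,
\end{equation}
with $r$-th entry $0$ when $b\notin U_r$, is a well-defined function
$B\to\FP^n$. Whenever it is continuous, it carries $\omega$ and hence
classifies $\zeta_\omega$. It is continuous if the $\omega_{rs}$ are bounded,
or if each $\psi_r$ has support in $U_r$.
\end{theorem}

\begin{proof}
Let $v_j(b)$ be the vector in brackets. It is nonzero, and
$\omega_{rj}=\omega_{rk}\omega_{kj}$ gives $v_j=\omega_{kj}v_k$. So $f_\omega$
is well-defined. Under either of the last two hypotheses, $\omega_{rj}\psi_r$
tends to $0$ at each point of $U_j\smallsetminus U_r$, so the $v_j$ and
$f_\omega$ are continuous.

Finally, assume only that $f_\omega$ is continuous. On the open set
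$\{\psi_k>0\}$, the vector $v_k$ is the representative of $f_\omega$ with
$k$-th entry $\psi_k$, so it is continuous there. These sets cover $B$, and
therefore each $v_j=\omega_{kj}v_k$ is continuous.
\end{proof}

The weights $\psi_r=\sqrt{\varphi_r}$ give the formula of
\cite[Theorem 3.2]{Perea}. For metric balls with centers $\ell_r$ and radii
$\epsilon_r$, the weights $\psi_r(b)=\ppart{\epsilon_r-\dd(b,\ell_r)}$ give
that of \cite[Corollary 3.4]{Perea}.

\begin{remark}\label{rem:discontinuous}
Continuity can fail. In $\R$ take the unit balls $U_0=(-1,1)$ and $U_1=(0,2)$
with the weights just described, and let $\omega_{01}(b)=1/(1-b)$. Then
$f_\omega(b)=[1:b]$ for $0<b<1$, while $f_\omega(1)=[0:1]$. There is a remedy
that works for every $\omega$: the weights
$\ppart{\psi_r-\frac12\max_t\psi_t}$ have supports in the $U_r$, so with them
\eqref{eq:formula} always classifies $\zeta_\omega$.
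\end{remark}

\subsection*{Comparing two maps}
\begin{lemma}\label{lem:compare}
Let $f$ and $f'$ carry $\omega$ and $\omega'$. They are homotopic if and only
if there are continuous maps $h_j:U_j\to\F^\times$ with
\begin{equation}\label{eq:gauge}
\omega'_{kj}\,h_j=\omega_{kj}\,h_k\quad\text{on } U_{kj}.
\end{equation}
In particular, maps carrying the same transition functions are homotopic.
\end{lemma}

\begin{proof}
Let $v_j$ and $v'_j$ be the lifts, padded with zeros so that all lie in one
$\F^{m+1}$. If \eqref{eq:gauge} holds, then $w_j=h_jv'_j$ satisfies
$w_j=\omega_{kj}w_k$. Hence, for $u\in I$, the points
\[
\big[(1-u)v_j:u\,w_j\big]\quad\text{and}\quad\big[(1-u)w_j:u\,w_j\big]
\]
of $\FP^{2m+1}$ do not depend on $j$. They deform $f$ and $f'$ to the same map
$[0:w_j]$.

Conversely, let $H:B\times I\to\FP^\infty$ be a homotopy from $f$ to $f'$. Let
$P(b,u)$ be the orthogonal projection of the Hilbert space $\ell^2$ onto the
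line $H(b,u)$. It is continuous in operator norm, because the projection onto a
line depends continuously on the line in each $\FP^m$. As $I^2$ is compact,
\[
\kappa(b)=\tfrac12\min_{u,u'\in I}\big(|u-u'|+\|P(b,u')P(b,u)\|\big)
\]
is continuous and positive. If $|u-u'|\le\kappa(b)$, then
$P(b,u')P(b,u)\neq0$, so $P(b,u')$ maps the line $H(b,u)$ isomorphically onto
$H(b,u')$. Put $u_i=\min\{1,i\kappa(b)\}$ and
\[
T(b)=P(b,u_N)\cdots P(b,u_1)P(b,u_0),\qquad N>1/\kappa(b).
\]
Increasing $N$ only repeats the idempotent $P(b,1)$, and a single $N$ works
near any given point. So $T$ is continuous, and $T(b)$ maps the line $f(b)$
isomorphically onto $f'(b)$. Thus $Tv_j=h_jv'_j$, where
$h_j=\langle Tv_j,v'_j\rangle/\|v'_j\|^2$ is continuous and nowhere zero.
Applying $T$ to $v_j=\omega_{kj}v_k$ gives \eqref{eq:gauge}.
\end{proof}

\section{Local Lifts and Simplicial Cohomology}\label{sec:simplicial}

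Fix a partition of unity $\{\varphi_r\}$ dominated by $\cU$, and use the
weights $\sqrt{\varphi_r}$ in \eqref{eq:formula}.

\subsection*{Maps that represent a cocycle}
A cocycle $\tau\in Z^1(\cN(\cU);\Z/2)$ has the transition functions
$(-1)^{\tau_{rs}}$. A \emph{primitive} of $\eta\in Z^2(\cN(\cU);\Z)$ is a
family of continuous functions $g_{rs}:U_{rs}\to\R$ with $\delta g=\eta$. Since
$\eta$ takes integer values, the $e(g_{rs})$ are then transition functions.

\begin{definition}
A map to real projective space \emph{represents} $\tau$ if it carries
$(-1)^\tau$. A map to complex projective space \emph{represents} $\eta$ if it
carries $e(g)$ for some primitive $g$ of $\eta$.
\end{definition}

Primitives exist. Write $\eta=\theta+\delta\nu$ with real cochains $\theta$ and
$\nu$, for instance with $\nu=0$, and let
\[
g_{rs}=\nu_{rs}+\sum_\ell\varphi_\ell\,\theta_{rs\ell},
\]
omitting the terms with $U_{rs\ell}=\emptyset$. Since $\delta\theta=0$, on
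$U_{rst}$ we have
\[
(\delta g)_{rst}=(\delta\nu)_{rst}
+\sum_\ell\varphi_\ell\,(\theta_{st\ell}-\theta_{rt\ell}+\theta_{rs\ell})
=(\delta\nu)_{rst}+\theta_{rst}=\eta_{rst}.
\]
The functions $(-1)^\tau$ and $e(g)$ have modulus one. By Theorem
\ref{thm:formula}, $\tau$ and $\eta$ are therefore represented by the maps
given on $U_j$ by
\begin{align}
f_\tau&=\Big[(-1)^{\tau_{rj}}\sqrt{\varphi_r}\,\Big]_{r=0}^n,
\label{eq:real}\\
f_{\theta,\nu}&=\Big[e\big(\nu_{rj}+\textstyle\sum_\ell\varphi_\ell\,
\theta_{rj\ell}\big)\sqrt{\varphi_r}\,\Big]_{r=0}^n.
\label{eq:complex}
\end{align}
The choice $\nu=0$ is the map $f_\eta$ of \cite{Perea}, and the choice with
$\theta$ harmonic is its smoothed version.

\subsection*{The real case}
\begin{proposition}\label{prop:real}
Let $f,f'$ represent $\tau,\tau'$. If $[\tau]=[\tau']$, then $f\simeq f'$. The
converse holds if each $U_r$ is connected.
\end{proposition}

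\begin{proof}
If $\tau'-\tau=\delta a$, then $h_j=(-1)^{a_j}$ solves \eqref{eq:gauge}.
Conversely, a solution $h_j$ of \eqref{eq:gauge} has a constant sign
$(-1)^{a_j}$ on the connected set $U_j$, and comparing signs gives
$\tau'-\tau=\delta a$. Now apply Lemma \ref{lem:compare}.
\end{proof}

\subsection*{The complex case}
\begin{proposition}\label{prop:complex}
Let $f,f'$ represent $\eta,\eta'$. If $[\eta]=[\eta']$, then $f\simeq f'$. The
converse holds if each $U_r$ is simply connected and locally path-connected,
and each nonempty $U_{rs}$ is connected.
\end{proposition}

\begin{proof}
Let $f,f'$ carry $e(g),e(g')$, where $\delta g=\eta$ and $\delta g'=\eta'$.
Suppose $\eta'=\eta+\delta\mu$ for an integer cochain $\mu$. Then
\[
G=(1-u)(g+\mu)+u\,g',\qquad u\in I,
\]
is a primitive of $\eta'$ on the cover $\{U_r\times I\}$ of $B\times I$. By
Theorem \ref{thm:formula}, $f_{e(G)}$ is a homotopy from a map carrying
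$e(g+\mu)=e(g)$ to a map carrying $e(g')$. Its two ends are homotopic to $f$
and $f'$ by Lemma \ref{lem:compare}.

Conversely, suppose $f\simeq f'$ and take $h_j$ as in \eqref{eq:gauge}. A
continuous map from a simply connected, locally path-connected space to
$\C^\times$ lifts through the covering $e:\C\to\C^\times$
\cite[Proposition 1.33]{Hatcher}. So $h_j=e(a_j)$ with $a_j$ continuous, and
\eqref{eq:gauge} says that
\[
\mu=g'-g+\delta a
\]
takes integer values. Each $\mu_{kj}$ is continuous on a connected set, hence
constant. The $\mu_{kj}$ with $k<j$ thus form an integer cochain, and
$\delta\mu=\eta'-\eta$.
\end{proof}

We collect these facts in the following theorem.

\begin{theorem}\label{thm:cover}
Formulas \eqref{eq:real} and \eqref{eq:complex} define functions
\[
\ww_1^{\cU}:H^1(\cN(\cU);\Z/2)\to[B,\RP^\infty],\qquad
\cc_1^{\cU}:H^2(\cN(\cU);\Z)\to[B,\CP^\infty]
\]
that do not depend on the cocycle representative, on $(\theta,\nu)$, or on the
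partition of unity. They are injective under the hypotheses of Propositions
\ref{prop:real} and \ref{prop:complex}, respectively.

They are also natural. Let $\cV=\{V_r\}$ be a finite open cover of $B'$ that
has a dominated partition of unity, let $\iota:B'\to B$ be continuous, and
suppose $\iota(V_r)\subset U_{q(r)}$ for all $r$. Then the simplicial map
$q:\cN(\cV)\to\cN(\cU)$ satisfies
\[
\iota^*\circ\ww_1^{\cU}=\ww_1^{\cV}\circ q^*,\qquad
\iota^*\circ\cc_1^{\cU}=\cc_1^{\cV}\circ q^*.
\]
The case $\iota=\mathrm{id}$ is naturality under refinement.
\end{theorem}

\begin{proof}
By the two propositions, the functions send a class to the common homotopy
class of all maps representing its cocycles, and are injective as stated. If
$f$ represents a cocycle, then $f\circ\iota$ represents its pullback by $q$:
use the lifts $v_{q(r)}\circ\iota$ and, in the complex case, the primitive
$g_{q(r)q(s)}\circ\iota$. This proves naturality.
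\end{proof}

\section{Multiscale Coordinates via a Collapse}\label{sec:sparse}

\subsection*{Sparse Filtrations}
We recall the setting of \cite{CJS,Perea}. Let $(\mathbb{M},\dd)$ be a metric
space, and let $X=\{x_0,\dots,x_n\}\subset\mathbb{M}$ be listed in greedy
order. That is, for $s\ge1$,
\[
\lambda_s:=\dd\big(x_s,\{x_0,\dots,x_{s-1}\}\big)
=\max_{x\in X}\dd\big(x,\{x_0,\dots,x_{s-1}\}\big).
\]
With $\lambda_0=\infty$, the $\lambda_s$ are positive and non-increasing. Fix
$0<\epsilon<1$ and put
\[
\rho_s=\frac{1+\epsilon}{\epsilon}\lambda_s,\qquad
\alpha_s=(1+\epsilon)\rho_s,\qquad
r_s(\alpha)=\begin{cases}\min\{\alpha,\rho_s\}&\text{if }\alpha\le\alpha_s,\\
0&\text{if }\alpha>\alpha_s.\end{cases}
\]
Let $B_s^\alpha$ be the open ball of radius $r_s(\alpha)$ about $x_s$. It grows
with $\alpha$ until the removal time $\alpha_s$, and is empty afterwards. At
$\alpha=0$ everything is empty, so we take $\alpha>0$. The cover
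$\cB^\alpha=\{B_s^\alpha:\alpha_s\ge\alpha\}$ of $\bigcup\cB^\alpha$ has the
dominated partition of unity
\[
\varphi_s^\alpha(b)=\ppart{r_s(\alpha)-\dd(b,x_s)}^2\Big/
\sum_{t=0}^n\ppart{r_t(\alpha)-\dd(b,x_t)}^2 ,
\]
and $\varphi^\alpha_s=0$ for the removed indices. The \emph{sparse \v{C}ech
complex} $\check C_\alpha$ is the nerve of the cones
$\bigcup_{\lambda\le\alpha}B_s^\lambda\times\{\lambda\}$, $0\le s\le n$. Cones
meet exactly when their slices at some common height meet, so
\[
\check C_\alpha=\bigcup_{0<\lambda\le\alpha}\cN(\cB^\lambda).
\]
We write $i_\alpha:\cN(\cB^\alpha)\to\check C_\alpha$ for the inclusion.

\subsection*{The Collapse}
The first lemma is a case of \cite[Lemma 1]{CJS}. We include its proof, which
works in any metric space.

\begin{lemma}\label{lem:parent}
For each $s\ge1$ there is $t(s)<s$ with
$B_s^{\alpha_s}\subset B_{t(s)}^{\alpha_s}$.
\end{lemma}

\begin{proof}
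Let $c=(1+\epsilon)\lambda_s$, and let $k$ be the last index with
$\lambda_k\ge c$, so that $k<s$. By greediness some $t\le k$ has
$\dd(x_s,x_t)\le\lambda_{k+1}<c$. Since
$\rho_t\ge c(1+\epsilon)/\epsilon=\alpha_s$, we have
$r_t(\alpha_s)=\alpha_s=r_s(\alpha_s)+c$. The triangle inequality gives the
inclusion.
\end{proof}

\begin{lemma}\label{lem:collapse}
For $\beta>0$ the inclusion $i_\beta$ has a simplicial homotopy inverse $p$
such that $B_s^\alpha\subset B_{p(s)}^\beta$ for all $s$ and all
$\alpha\le\beta$.
\end{lemma}

\begin{proof}
Let $K_s$ be the subcomplex of $\check C_\beta$ spanned by $0,\dots,s$, and let
$m$ be the last index with $\alpha_m\ge\beta$. The balls with indices
$0,\dots,s$ all grow until time $\alpha_s$, after which the last one is empty.
So a set $\sigma$ with largest element $s$ is a simplex of $\check C_\beta$ if
and only if its balls have a common point at time $\min\{\beta,\alpha_s\}$. In
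particular $K_m=\cN(\cB^\beta)$.

For $s>m$, this criterion and Lemma \ref{lem:parent} show that
$\sigma\cup\{t(s)\}\in K_s$ whenever $s\in\sigma\in K_s$. Sliding the vertex
$s$ linearly to $t(s)$ is therefore a deformation retraction of $K_s$ onto
$K_{s-1}$, and it ends in a simplicial map. Let $p$ be the composition of these
maps for $s=n,\dots,m+1$.

If $s\le m$, then $p(s)=s$ and the inclusion of balls is clear. If $s>m$, then
$p(s)=p(t(s))$ and $\alpha_s<\beta$, so induction on $s$ gives
$B_s^\alpha\subset B_s^{\alpha_s}\subset B_{t(s)}^{\alpha_s}\subset
B_{p(s)}^\beta$.
\end{proof}

\subsection*{Coordinates at All Scales}
\begin{theorem}\label{thm:sparse}
Apply \eqref{eq:real} and \eqref{eq:complex}, with $\varphi=\varphi^\alpha$, to
cocycles $\tau$ and $\eta=\theta+\delta\nu$ of $\check C_\alpha$; here $\theta$
may be the harmonic representative or any other. This gives well-defined
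functions
\[
\ww_1^\alpha:H^1(\check C_\alpha;\Z/2)\to
\big[{\textstyle\bigcup}\cB^\alpha,\RP^\infty\big],\qquad
\cc_1^\alpha:H^2(\check C_\alpha;\Z)\to
\big[{\textstyle\bigcup}\cB^\alpha,\CP^\infty\big].
\]
If the balls of $\cB^\alpha$ are connected, then $\ww_1^\alpha$ is injective.
If they are simply connected and locally path-connected, and their nonempty
pairwise intersections are connected, then $\cc_1^\alpha$ is injective.

For $\alpha\le\beta$ we have $\bigcup\cB^\alpha\subset\bigcup\cB^\beta$. If
$\iota$ is this inclusion and $\jmath:\check C_\alpha\to\check C_\beta$ is the
inclusion of complexes, then
\[
\iota^*\circ\ww_1^\beta=\ww_1^\alpha\circ\jmath^*,\qquad
\iota^*\circ\cc_1^\beta=\cc_1^\alpha\circ\jmath^*.
\]
\end{theorem}

\begin{proof}
At a point $b$, the formulas involve only indices $s$ with $b\in B_s^\alpha$.
They therefore see only the restrictions of the cochains to $\cN(\cB^\alpha)$,
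which means that
\[
\ww_1^\alpha=\ww_1^{\cB^\alpha}\circ i_\alpha^*,\qquad
\cc_1^\alpha=\cc_1^{\cB^\alpha}\circ i_\alpha^* .
\]
Homotopic simplicial maps agree on cohomology \cite[Section 3.1]{Hatcher}, so
$i_\alpha^*$ is an isomorphism by Lemma \ref{lem:collapse}. Theorem
\ref{thm:cover} now gives well-definedness and injectivity.

For $\alpha\le\beta$, take $p$ from Lemma \ref{lem:collapse} and let
$q=p\circ\jmath\circ i_\alpha$. Then $B_s^\alpha\subset B_{q(s)}^\beta$, which
gives the inclusion $\iota$, and $i_\beta\circ q\simeq\jmath\circ i_\alpha$. By
the naturality in Theorem \ref{thm:cover},
\[
\iota^*\,\cc_1^{\cB^\beta}\,i_\beta^*
=\cc_1^{\cB^\alpha}\,q^*\,i_\beta^*
=\cc_1^{\cB^\alpha}\,i_\alpha^*\,\jmath^* ,
\]
and likewise for $\ww_1$.
\end{proof}

\begin{remark}\label{rem:cones}
The proof in \cite{Perea} applies the single-cover theorem to the cones. That
step does not work as written: $\varphi_s^\lambda$ jumps to zero at
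$\lambda=\alpha_s$, and the hypotheses on $\cB^\alpha$ say nothing about the
cones of removed points. For example, let $\mathbb{M}$ be the planar arc
$([-10,10]\times\{0,1\})\cup(\{10\}\times I)$ with the Euclidean distance, let
$X=\{(0,0),(1,0)\}$, and let $\epsilon=1/2$. Then $\cB^{20}=\{\mathbb{M}\}$
satisfies every hypothesis, while the cone of $x_1$ projects onto two disjoint
segments. Lemma \ref{lem:collapse} shows that such cones do no harm.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have recovered the projective coordinates theorem from one lemma on lifts,
one convex combination and one collapse. The proof also shows what each
hypothesis is for. The base space needs nothing beyond the given partition of
unity. Harmonicity improves the geometry of the coordinates, but plays no part
in their homotopy type. Simple connectivity and local path-connectedness serve
only to provide logarithms, so it is enough to assume that every continuous map
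$U_r\to\C^\times$ has one.

Local path-connectedness has its usual meaning here: there is a basis of
path-connected open sets. This is what the lifting criterion used in
\cite{Perea} requires, although the term is glossed there as the existence of
one path-connected neighborhood of each point. That weaker condition would not
suffice. To see this, let $W$ be the Warsaw circle, and let $W\to S^1$ collapse
its limit segment. Let $A_1,A_2,A_3$ be the preimages of three open arcs that
cover $S^1$ and have no common point. Cover the cone
$B=(W\times I)/(W\times\{1\})$ by
\[
U_0=W\times[0,\tfrac12),\qquad
U_r=\big(A_r\times(0,1]\big)\cup\big(W\times(\tfrac12,1]\big),\quad r=1,2,3.
\]
These sets are simply connected, their pairwise intersections are connected,
and their nerve is a $2$-sphere. Since $B$ is contractible, $\cc_1^{\cU}$ is
not injective.

\end{document}
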